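\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\cc{{\mathbb C}}
\def\pp{{\mathbb P}}
\def\oo{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\Cl{\operatorname{Cl}}
\def\Aut{\operatorname{Aut}}
\def\BNef{\operatorname{BNef}}
\def\BFree{\operatorname{BFree}}

\begin{document}

\title{Relations in Cox rings of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degrees of the relations in the Cox ring of an arbitrary complex projective K3 surface. Each minimal relation has a degree which is a sum of at most eight classes of smooth rational curves or indecomposable base point free divisors. The bound is optimal and does not depend on the Picard number. We also determine the minimal relations in all degrees outside finitely many orbits of the automorphism group: there is exactly one for each quadratic monomial of base point free degree. It follows that the degrees of the relations form finitely many orbits only for Mori dream K3 surfaces.
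\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a complex projective K3 surface and let
\[
R(X)=\bigoplus_{D\in\Cl(X)}H^0(X,\oo_X(D))
\]
be its Cox ring. This algebra is finitely generated, that is $X$ is a Mori dream space, exactly when $\Aut(X)$ is finite \cite{AHL}. To find a presentation of $R(X)$ one has to know in which degrees to look for generators and in which degrees to look for relations. Artebani, Correa and Laface \cite{ACL} answered the first question for all K3 surfaces, in terms of the $(-2)$-curves and the Hilbert basis of the nef cone. The relations have been computed for particular families \cite{AHL,Ot,ACL}, but to our knowledge no general result on their degrees was available.

This paper answers the second question. We call a non-zero class \emph{free} if its linear system is base point free. We denote by $\BFree(X)$ the set of free classes which are not sums of two free classes, and by $E(X)$ the set of classes of $(-2)$-curves. If no elliptic fibration of $X$ has a section, then $\BFree(X)$ is the Hilbert basis of the nef cone (see Remark \ref{hilbert} for the general case). Relations are always taken with respect to a minimal set of homogeneous generators.

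\begin{thmA}
Let $X$ be a projective K3 surface. The degree of any minimal relation of $R(X)$ is a free class, and is a sum of at most eight elements of $E(X)\cup\BFree(X)$, repetitions being allowed.
\end{thmA}

The number eight cannot be lowered (Example \ref{sharp}). For a Mori dream K3 surface the theorem gives a finite list, depending only on the Picard lattice, which contains the degrees of all minimal relations. For the other K3 surfaces we determine almost all of the relations.

\begin{thmB}
Let $X$ be a projective K3 surface. For every free class $D$ outside finitely many $\Aut(X)$-orbits, the space of minimal relations of degree $D$ has a basis
\[
xx'-p_{x,x'},
\]
where $xx'$ runs over all products of two generators with $\deg(xx')=D$, and each monomial of $p_{x,x'}$ has at least three factors. The degrees of the minimal relations form finitely many $\Aut(X)$-orbits if and only if $X$ is a Mori dream space.
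\end{thmB}

The proofs take place in the space $U_D$ of decomposable polynomials of degree $D$ in the generators, modulo the relations coming from lower degrees. A Koszul sequence shows that each way of writing $D$ as a sum of at least nine free classes gives a splitting of the map $U_D\to H^0(X,D)$. The main step is to prove that this splitting does not depend on the decomposition (Proposition \ref{unique}). The vanishings needed to compare two splittings can fail because of $(-2)$-curves. We show that the splittings agree on the multiples of these curves, and then use the Hodge index theorem to rule out the configurations for which this is not enough.

Section \ref{prel} contains preliminaries, Section \ref{kos} the cohomological tools and Section \ref{long} the comparison of the splittings. The two theorems are proved in Section \ref{final}.

\section{Preliminaries}\label{prel}

Throughout, $X$ is a smooth projective K3 surface over $\cc$. We write $R=R(X)$ and $R_D=H^0(X,\oo_X(D))$, and we use the same letter for a divisor and its class. If $Z$ is an effective divisor, $x_Z\in R_Z$ is a section defining it. A product such as $R_AR_B$ denotes the linear span of the products of sections.

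\subsection{Relations in Cox rings}

Let $\m\subset R$ be the ideal spanned by the homogeneous elements of non-zero degree. Choose homogeneous generators lifting a basis of $\m/\m^2$; each of them defines a prime divisor. Write $R=P/I$, where $P$ is the polynomial ring on these possibly infinitely many generators, and let $\n\subset P$ be the ideal generated by the variables. Then $I\subset\n^2$. The \emph{space of minimal relations of degree $D$} is
\[
T_D=(I/\n I)_D .
\]
Lifts of bases of the spaces $T_D$ generate $I$ minimally, by induction on the degree with respect to an ample class. Observe that $T_D$ is the kernel of the natural map
\[
\pi\colon U_D:=(\n^2/\n I)_D\longrightarrow R_D .
\]

Let $f\in R_A$ and $g\in R_{D-A}$, with $A\neq0,D$. The product of lifts of $f$ and $g$ to $P$ gives a well defined element $f*g\in U_D$. This operation is bilinear and symmetric, and $(ff')*g=f*(f'g)$. Factoring $f$ and $g$ into sections of prime divisors, one sees that $f*g$ only depends on the section $fg$, so we denote it by $[fg]$. The space $U_D$ is spanned by the elements $[x_\Delta]$, where $\Delta\in|D|$ is not a prime divisor. For fixed $D$ we put
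\[
V(A)=\operatorname{span}\{[fg]: f\in R_A,\ g\in R_{D-A}\}\subset U_D .
\]
Then $V(A)=V(D-A)$, and
\begin{equation}\label{absorb}
R_{D-C}=\sum_i R_{A_i}R_{D-C-A_i}\quad\Longrightarrow\quad V(C)\subset\sum_iV(A_i).
\end{equation}
Trading one divisor for others in this way is in the spirit of the method of Laface and Velasco for del Pezzo surfaces \cite{LV}.

\subsection{Linear systems on K3 surfaces}

A \emph{pencil} will be the class of a fiber of an elliptic fibration. A \emph{root} will be an effective divisor $Z$, possibly reducible, with $Z^2=-2$. If a class $L$ has positive intersection with a nef class, then $h^2(L)=0$, and so $h^0(L)\geq L^2/2+2$. We will use the following results of Saint-Donat \cite{SD} and, for (iv), of Knutsen and Lopez \cite{KL}.

\begin{proposition}\label{ls}\
\begin{enumerate}
\item[(i)] An irreducible curve is either a $(-2)$-curve or has free class. The moving part of a complete linear system of positive dimension is free.
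\item[(ii)] A free class of positive square contains a smooth irreducible curve. A free class of square zero is a multiple $kF$ of a pencil, and $R_{kF}=\operatorname{Sym}^kR_F$.
\item[(iii)] A non-zero nef class fails to be free if and only if it equals $kF+E$, where $k\geq2$, $F$ is a pencil and $E$ is a $(-2)$-curve with $F\cdot E=1$. Its fixed part is then $E$.
\item[(iv)] If $L$ is effective, $L^2>0$ and $h^1(L)\neq0$, then $L\cdot Z\leq-2$ for some root $Z$. In particular $h^1(L)=0$ if $L$ is nef and big.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{free}\
\begin{enumerate}
\item[(i)] Two free classes have intersection at least two, unless they are multiples of the same pencil.
\item[(ii)] Let $N$ be free, let $F,E$ be as in Proposition \ref{ls}(iii) and let $k\geq1$. If $N+kF+E$ is nef and $N$ is not a multiple of $F$, then $N+kF+E$ is free.
\item[(iii)] If $D$ is not free, or $D=kF$ for a pencil $F$ and $k\geq3$, then $T_D=0$.
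\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) follows from the Hodge index theorem, since a smooth curve of positive genus has no base point free linear system of degree one. In (ii) the only possible fixed curve is $E$. If it were fixed, $N+kF$ would be a multiple of a pencil, hence of $F$.

In (iii) we can assume $U_D\neq0$. If $|D|$ has a fixed curve $E$, then $U_D=x_E*R_{D-E}$, and $\pi$ is injective on this space. If $D=kF$, each member of $|D|$ contains a fiber. Hence $U_D=t_0*R_{D-F}+t_1*R_{D-F}$, where $t_0,t_1$ is a basis of $R_F$. If $t_0f_0+t_1f_1=0$, then $(f_0,f_1)=(t_1g,-t_0g)$ for some $g$, and so $t_0*f_0+t_1*f_1=0$.
\end{proof}

\begin{remark}\label{hilbert}
Let $\BNef(X)$ be the Hilbert basis of the nef cone. If no elliptic fibration has a section, then $\BFree(X)=\BNef(X)$ by Proposition \ref{ls}(iii). In general each $N\in\BFree(X)$ is a sum of at most three elements of $\BNef(X)$. Indeed, suppose that it is a sum of at least four. A partial sum which is not free consists of one term $2F+E$ and of copies of $F$. If no term is free, we can thus split $N$ into two free partial sums. If a term $N_1$ is free, then $N-N_1=kF+E$ with $k\geq4$, and $N-F$ is free by Corollary \ref{free}(ii). Both cases contradict $N\in\BFree(X)$.
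\end{remark}

\subsection{Cox rings of K3 surfaces}

The theorem of \cite{ACL} states that the degree of a generator of $R$ is the class of a $(-2)$-curve, or a sum of at most three elements of $\BNef(X)$, or $2(F+F')$ for pencils with $F\cdot F'=2$. It is applied to the Mori dream K3 surfaces of Picard number three in \cite{ACL} and of Picard number four in \cite{ACR}. We will only need a variant of it, which we prove in Lemma \ref{gen}.

Presentations of $R$ are given in \cite{AHL} for several double covers of rational surfaces, and in \cite{Ot} for several families of Picard number two. In dimension at least three, Oda, Y\'a\~nez and Z\'u\~niga \cite{OYZ} found a presentation for the non-noetherian Cox rings of Calabi--Yau hypersurfaces of Wehler type. It contains infinitely many relations which rewrite a product of two generators, as in Theorem B.

For Theorem B we will use the cone theorem of Sterk \cite{St}.

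\begin{theorem}\label{sterk}
The nef cone of $X$ contains a rational polyhedral cone $\Pi$ which meets the $\Aut(X)$-orbit of every nef class in $\Cl(X)$.
\end{theorem}

\section{Koszul sequences and vanishing}\label{kos}

\subsection{Koszul type sequences}

The next lemma is standard, see \cite[Section 2]{ACL}.

\begin{lemma}\label{koszul}
Let $s_i\in R_{A_i}$ be non-zero sections and let $L\in\Cl(X)$.
\begin{enumerate}
\item[(i)] If $s_1,s_2$ have no common component and $h^1(L-A_1-A_2)=0$, then $s_1R_{L-A_1}+s_2R_{L-A_2}$ is the space of all sections of $L$ vanishing on the scheme $\{s_1=s_2=0\}$.
\item[(ii)] If $s_1,s_2,s_3$ have no common zero, $h^1(L-A_i-A_j)=0$ for $i\neq j$ and $h^2(L-A_1-A_2-A_3)=0$, then $R_L=\sum_is_iR_{L-A_i}$.
\item[(iii)] If $s_1,s_2,s_3$ have no common zero and $h^1(L-A_1-A_2-A_3)=0$, then any solution of $\sum_i s_if_i=0$ with $f_i\in R_{L-A_i}$ has the form $f_i=\sum_js_jg_{ij}$ with $g_{ij}=-g_{ji}$.
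\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take the cohomology of the Koszul resolution of the ideal sheaf $(s_1,s_2)$, twisted by $L$. For (ii) and (iii) take the cohomology of the exact sequences
\begin{gather*}
0\to\oo_X(L-A_1-A_2-A_3)\to\bigoplus_{i<j}\oo_X(L-A_i-A_j)\to\mathcal K\to0,\\
0\to\mathcal K\to\bigoplus_i\oo_X(L-A_i)\to\oo_X(L)\to0.\qedhere
\end{gather*}
\end{proof}

General sections of three free classes, equal or not, have no common zero.

\begin{lemma}\label{gen}
Let $L=N_1+\dots+N_m$, with $m\geq5$ and $N_i\in\BFree(X)$ listed in any order. Then $R_L=\sum_{i\leq3}R_{N_i}R_{L-N_i}$.
\end{lemma}

\begin{proof}
If the three nef classes $L-N_i-N_j$, $i<j\leq3$, are big, apply Lemma \ref{koszul}(ii). Otherwise we can assume that $N_3=\dots=N_m=F$ is a pencil. Then either $L$ is a multiple of $F$, or $L-2F$ is nef and big. In both cases $R_L=R_FR_{L-F}$, by Proposition \ref{ls}(ii) and Lemma \ref{koszul}(i) respectively.
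\end{proof}

\subsection{A vanishing lemma}

\begin{lemma}\label{van}
Let $B$ be nef and $C$ be effective, and put $b=B^2$, $\mu=B\cdot C$. Assume that $\mu<b$, that $(B-C)^2>0$ and that
\[
(\mu+z_0)^2<(C^2+2z_0+2)\,b
\]
for some integer $z_0\geq0$. If $h^1(B-C)\neq0$, then there is a root $Z$ with $B\cdot Z<z_0$ and $C\cdot Z\geq B\cdot Z+2$.
\end{lemma}

\begin{proof}
The class $L=B-C$ lies in the positive cone. Let $Z$ be a root with $L\cdot Z\leq-2$ and put $z=B\cdot Z$, so that $C\cdot Z\geq z+2$. Since $(L-Z)^2>0$ and $L\cdot(L-Z)>0$, the class $L-Z$ also lies in the positive cone. Intersecting it with $B$ gives $z<b-\mu$.

The function $g(x)=(\mu+x)^2-(C^2+2x+2)b$ is decreasing for $x\leq b-\mu$, and $g(z_0)<0$. On the other hand $(C+Z)^2\geq C^2+2z+2$, so $g(z)\geq0$ by the Hodge index theorem. Thus $z<z_0$.
\end{proof}

\begin{corollary}\label{van2}
Let $B$ be nef with $B^2\geq8$ and let $C$ be effective.
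\begin{enumerate}
\item[(i)] If $C^2=0$ and $(B\cdot C)^2<2B^2$, then $h^1(B-C)=0$.
\item[(ii)] If $C^2=-2$ and $(B\cdot C+1)^2<2B^2$, then either $h^1(B-C)=0$, or there is a root $Z$ with $B\cdot Z=0$ and $C\cdot Z=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\sqrt{2b}\leq b/2$, Lemma \ref{van} applies with $z_0=0$ in (i) and with $z_0=1$ in (ii). In (ii) the Hodge index theorem gives $(2C\cdot Z-4)b\leq\mu^2<2b$, hence $C\cdot Z=2$.
\end{proof}

\section{Long decompositions}\label{long}

In this section $D$ is a free class with $q:=D^2>0$. For a real class $A$ we put
\[
\delta(A)=\frac{D\cdot A}{q},\qquad y(A)=\frac{D\cdot A}{\sqrt q}.
\]
We will constantly use the inequalities
\[
A^2\leq y(A)^2,\qquad (D-W)^2\geq(1-2\delta(W))\,q\quad\text{for $W$ nef}.
\]
A \emph{long decomposition} $\tau$ of $D$ is an expression
\[
D=N_1+\dots+N_k,\qquad k\geq9,\quad N_a\in\BFree(X),
\]
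ordered so that the positive numbers $\delta_a=\delta(N_a)$ are non-decreasing. We assume that $D$ has a long decomposition. Its terms are not all equal to one pencil, so by Corollary \ref{free}(i) at least $k-1$ pairs of terms have intersection at least two. Therefore
\[
q\geq32,\qquad 1/\sqrt q<0.177 .
\]

\subsection{Numerical estimates}

The function $\varphi(t)=t\sqrt{2/(1-2t)}$ is increasing and convex on $[0,1/2)$. We have $\varphi(1/4)=1/2$ and
\[
\varphi(\tfrac17)<0.24,\qquad\varphi(\tfrac29)<0.422,\qquad\varphi(\tfrac27)<0.6173,\qquad\varphi(\tfrac13)<0.817 .
\]
We put $\eta=1.235$.

\begin{lemma}\label{hodge}
Let $W$ be nef with $t=\delta(W)<1/2$. Let $Z$ be a real class with $Z^2\geq-c$ and $0\leq D\cdot Z\leq W\cdot Z$. Then
\[
y(Z)^2\leq ct^2/(1-2t),
\]
and the inequality is strict if $D\cdot Z<W\cdot Z$. For a root $Z$ it reads $y(Z)\leq\varphi(t)$.
\end{lemma}

\begin{proof}
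Let $\lambda=D\cdot Z$ and let $W',Z'$ be the projections of $W,Z$ to the negative definite space $D^\perp$. Then $-W'^2\leq t^2q$, $-Z'^2\leq c+\lambda^2/q$ and $W'\cdot Z'=W\cdot Z-t\lambda\geq(1-t)\lambda$. The Cauchy--Schwarz inequality gives $(1-t)^2\lambda^2\leq t^2(cq+\lambda^2)$, strictly if $W\cdot Z>\lambda$.
\end{proof}

\begin{lemma}\label{num}
For a long decomposition the following hold:
\begin{enumerate}
\item[(i)] $\delta_1\leq1/9$, \ $\delta_2+\delta_3<1/4$, \ $\delta_4\leq(1-3\delta_1)/6$ \ and \ $\delta_1+\dots+\delta_4\leq4/9$;
\item[(ii)] $\varphi(1/3)+\varphi(\delta_i+\delta_j)<\sqrt{2-4\delta_l}$ whenever $\{i,j,l\}=\{1,2,3\}$;
\item[(iii)] $\varphi(2\delta_3)+\varphi(2\delta_4)<\eta$ \ and \ $\sum_{a\leq4}\varphi(2\delta_a)<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0<\delta_1\leq\dots\leq\delta_4$ and $\delta_1+\delta_2+\delta_3+6\delta_4\leq1$, which gives (i). Thus $(\delta_1,\dots,\delta_4)$ lies in the simplex with vertices
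\[
0,\quad(0,0,0,\tfrac16),\quad(0,0,\tfrac17,\tfrac17),\quad(0,\tfrac18,\tfrac18,\tfrac18),\quad(\tfrac19,\tfrac19,\tfrac19,\tfrac19).
\]
By convexity it suffices to check (ii) and (iii) at these points. At the last vertex (ii) follows from $0.817+0.422<1.247<\sqrt{14/9}$. At the fourth vertex with $l=1$ it follows from $0.817+0.5<\sqrt2$. In all other cases the left side is less than $0.817+0.24$ and the right side is at least $\sqrt{10/7}>1.19$. The largest values of the two sums in (iii) are $2\varphi(2/7)$ and $4\varphi(2/9)$.
\end{proof}

\begin{definition}
A $(-2)$-curve $E$ is \emph{short} if $y(E)<\varphi(1/3)$, and \emph{contracted} if $D\cdot E=0$. A pencil $F$ is \emph{short} if $y(F)<1$.
\end{definition}

\begin{lemma}\label{short}\
\begin{enumerate}
\item[(i)] If $W$ is nef and $\delta(W)\leq1/3$, then any irreducible curve $E$ with $(D-W)\cdot E<0$ is a short $(-2)$-curve.
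\item[(ii)] If $Q\neq0$ is effective, $Q^2\geq0$ and $y(Q)<1$, then the moving part of $|Q|$ is a positive multiple of a short pencil $F$. In particular $R_Q=R_FR_{Q-F}$.
\item[(iii)] If a short pencil $F$ is orthogonal to all contracted curves, then $R_D=R_FR_{D-F}$.
\item[(iv)] Let $A,A'$ be roots with $A\cdot A'=0$ and $y(A+A')\leq\eta$. If $h^1(D-A-A')\neq0$, then there is a root $Z$ with $D\cdot Z\leq1$ and $(A+A')\cdot Z\geq D\cdot Z+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class $D-W$ lies in the positive cone, so $E^2=-2$ and Lemma \ref{hodge} applies.

(ii) We have $h^0(Q)\geq2$, and the moving part $M$ satisfies $M^2\leq y(M)^2<1$.

(iii) By Lemma \ref{koszul}(i) it is enough to show that $h^1(D-2F)=0$. Assume not. We have $(D-2F)^2>q-4\sqrt q>0$ and $2+2/\sqrt q<\sqrt6$. So Lemma \ref{van} with $z_0=2$ gives a root $Z$ with $D\cdot Z\leq1$ and $2F\cdot Z\geq D\cdot Z+2$. The case $D\cdot Z=0$ is excluded by hypothesis. If $D\cdot Z=1$, then $(F+Z)^2\geq2$, whereas $y(F+Z)<1.177$.

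(iv) Put $C=A+A'$. We have $(D-C)^2\geq q-2\eta\sqrt q-4>0$ and $\eta+4/\sqrt q<2$, so Lemma \ref{van} applies with $z_0=3$. If the resulting root had $D\cdot Z=2$, we would get $(C+2Z)^2\geq4$ and $y(C+2Z)<2$, which is impossible.
\end{proof}

\subsection{The splitting given by a long decomposition}

For a long decomposition $\tau$ we define
\[
S_\tau=V(N_1)+\dots+V(N_k)\subset U_D .
\]

\begin{proposition}\label{split}
The map $\pi\colon S_\tau\to R_D$ is an isomorphism.
\end{proposition}

\begin{proof}
Choose general sections $s_i\in R_{N_i}$ for $i\leq4$. By Lemma \ref{num}(i), subtracting some of $N_1,\dots,N_4$ from $D$ always leaves a nef and big class. Let $S=\sum_{i\leq3}s_i*R_{D-N_i}$. By Lemma \ref{koszul}(ii) the map $\pi|_S$ is surjective. By Lemma \ref{koszul}(iii) an element of its kernel has the form $\sum_{i,j}(s_is_j)*g_{ij}$ with $g_{ij}=-g_{ji}$, so it is zero.

It remains to see that $S$ contains each $V(N_a)$. Lemma \ref{koszul}(ii), applied to $D-N_4$ and $s_1,s_2,s_3$, gives $V(N_4)\subset S$. For $i\leq3$ we apply it to $D-N_i$ and the three sections $s_j$ with $j\neq i$, and get $V(N_i)\subset S+V(N_4)=S$. For $a\geq5$ we use Lemma \ref{gen} for $D-N_a$ together with \eqref{absorb}.
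\end{proof}

\begin{proposition}\label{contain}
The space $S_\tau$ contains $V(F)$ for every short pencil $F$, and $V(E)$ for every short curve $E$.
\end{proposition}

\begin{proof}
For $i<j\leq3$ the class $B_{ij}=D-N_i-N_j$ is nef, and $B_{ij}^2>q/2$ by Lemma \ref{num}(i). Let $C$ be a short pencil or a short curve. Then $D-C-N_1-N_2-N_3$ has positive intersection with $D$, so its $h^2$ vanishes. By Lemma \ref{koszul}(ii) and \eqref{absorb}, we have $V(C)\subset S_\tau$ as soon as the three numbers $h^1(B_{ij}-C)$ are zero. For a short pencil this holds by Corollary \ref{van2}(i).

For a short curve $E$ we use induction on $D\cdot E$. We can assume that $h^1(B_{ij}-E)\neq0$ for some pair $i,j$. Let $l$ be the third index. Since $0.817+0.177<1$, Corollary \ref{van2}(ii) gives a root $Z$ with $B_{ij}\cdot Z=0$ and $E\cdot Z=2$. Then $(N_i+N_j)\cdot Z=D\cdot Z$, so Lemma \ref{hodge} yields
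\[
y(Z)\leq\varphi(\delta_i+\delta_j)<1/2 .
\]
The divisor $Q=E+Z$ has square zero, and by Lemma \ref{num}(ii)
\[
((D-N_l)\cdot Q)^2\leq q\,y(Q)^2<(2-4\delta_l)\,q\leq2(D-N_l)^2 .
\]
Hence $h^1(D-N_l-Q)=0$ by Corollary \ref{van2}(i). Since $N_l\cdot Z=0$, a general section $s_l\in R_{N_l}$ has no zeros on $Z$. Lemma \ref{koszul}(i) now gives $R_{D-E}=x_ZR_{D-Q}+s_lR_{D-E-N_l}$, and so
\[
V(E)\subset(x_Ex_Z)*R_{D-Q}+V(N_l).
\]
If $D\cdot Z<D\cdot E$, any component $E'$ of $Z$ is a $(-2)$-curve of smaller degree than $E$. The first summand then lies in $V(E')$, hence in $S_\tau$ by induction. Otherwise $y(Q)\leq2y(Z)<1$, and by Lemma \ref{short}(ii) the first summand lies in $V(F)$ for a short pencil $F$.
\end{proof}

\subsection{Comparing two decompositions}

Let $N$ be a term of a long decomposition with $\delta(N)\leq1/6$, for example one of the first four. We say that $N$ is \emph{balanced} if $D-2N$ is nef. Otherwise there is an irreducible curve $E$ with $2N\cdot E>D\cdot E$, and we say that $E$ \emph{obstructs} $N$.

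\begin{lemma}\label{obs}
Let $E$ be a curve obstructing $N$.
\begin{enumerate}
\item[(i)] The curve $E$ is short and not contracted, and $y(E)<\varphi(2\delta(N))$. It obstructs no other term of the same decomposition.
\item[(ii)] Every root $Z$ with $D\cdot Z=1$ satisfies $E\cdot Z\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Lemmas \ref{short}(i) and \ref{hodge}, and from the fact that $D\cdot E$ is the sum of the non-negative numbers $N_a\cdot E$. If (ii) failed, we would have $(E+Z)^2\geq0$ and $(D-2N)\cdot(E+Z)\leq-1+1=0$. This is impossible, because $D-2N$ lies in the open positive cone.
\end{proof}

\begin{proposition}\label{unique}
The subspace $S_\tau\subset U_D$ is the same for all long decompositions $\tau$ of $D$.
\end{proposition}

\begin{proof}
Let $\tau,\tau'$ be long decompositions and put $K=\pi(S_\tau\cap S_{\tau'})$. By Proposition \ref{split} it suffices to prove that $K=R_D$. By definition
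\begin{equation}\label{prod}
R_NR_{N'}R_{D-N-N'}\subset K\qquad\text{for all terms $N$ of $\tau$ and $N'$ of $\tau'$.}
\end{equation}
By Proposition \ref{contain}, $K$ also contains $x_ER_{D-E}$ for each short curve $E$ and $R_FR_{D-F}$ for each short pencil $F$. Assume that $K\neq R_D$. Then Lemma \ref{short}(iii), (iv) and Lemma \ref{koszul}(i) have the following consequences.
\begin{enumerate}
\item[(a)] Each short pencil has positive intersection with some contracted curve.
\item[(b)] Let $A,A'$ be roots with disjoint supports, each containing a short curve, with $y(A+A')\leq\eta$. Then there is a root $Z$ with $D\cdot Z\leq1$ and $(A+A')\cdot Z\geq D\cdot Z+2$.
\end{enumerate}

\medskip
\noindent\textbf{Case 1: $D$ is not ample.}
Let $\Theta$ be a connected component of the union of the contracted curves. It is an ADE configuration. Its fundamental cycle $\theta$ is a root with support $\Theta$ which has non-positive intersection with every contracted curve. A root $Z$ with $D\cdot Z=1$ satisfies $\theta\cdot Z\leq1$. Indeed, otherwise $(\theta+Z)^2\geq0$, and the moving part of $|\theta+Z|$ has degree at most one on $D$, against Corollary \ref{free}(i).

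Applying (b) to two fundamental cycles, we deduce that $\Theta$ contains all contracted curves. Applying (b) to $\theta$ and an obstructing curve $E$, and using Lemma \ref{obs}(ii), we deduce that $E$ meets $\Theta$. Thus $E\cdot\theta\geq1$ for every obstructing curve $E$.

We claim that $\tau$ has a balanced term. Let $N_1,\dots,N_j$ be its terms with $\delta_a\leq1/6$. Then $j\geq4$ and
\[
\delta_1+\dots+\delta_j\leq1-\frac{k-j}6\leq\frac{j-3}6 .
\]
Suppose that each of these terms is obstructed by a curve $E_a$. The class $E_a+\theta/2$ has square at least $-3/2$, and $\theta$ is orthogonal to $D$ and to $N_a$. Lemma \ref{hodge} with $W=2N_a$ therefore gives $y(E_a)<\sqrt{18}\,\delta_a$. Since the curves $E_a$ are distinct, the class $Q=E_1+\dots+E_j+\frac j2\theta$ satisfies
\[
\frac{j(j-4)}2\leq Q^2\leq y(Q)^2<\frac{(j-3)^2}2 .
\]
This forces $j=4$. Then $Q$ is an effective divisor with $Q^2\geq0$ and $y(Q)<1/\sqrt2$. Let $F$ be the short pencil given by Lemma \ref{short}(ii). We have
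\[
2F\cdot Q\leq(F+Q)^2\leq4y(Q)^2<2 .
\]
So $F$ is orthogonal to each component of $Q$, and in particular to all contracted curves. This contradicts (a) and proves the claim.

The claim also holds for $\tau'$. Let $N,N'$ be balanced terms of $\tau,\tau'$ and let $E_0$ be a contracted curve. The class $B=D-N-N'$ is nef, with $B^2\geq q/3>2$ and $B\cdot E_0=0$. By Proposition \ref{ls}(iii), $E_0$ is not a fixed curve of $|B|$. Hence by \eqref{prod} some section in $K$ does not vanish identically on $E_0$. But $K$ also contains the hyperplane $x_{E_0}R_{D-E_0}$ of $R_D$. Thus $K=R_D$, a contradiction.

\medskip
\noindent\textbf{Case 2: $D$ is ample.}
By (a) there are no short pencils. We proceed in five steps. Steps 2 and 4 apply to $\tau'$ as well.

\smallskip
\emph{Step 1: there is a short curve.} Let $N,N'$ be the first terms of $\tau,\tau'$. If there were no short curves, $D-2N'$ and $D-N'-2N$ would be nef and big by Lemma \ref{short}(i). Applying Lemma \ref{koszul}(ii) to three sections of $N'$, and then to three sections of $N$, we would get
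\[
R_D=R_{N'}R_{D-N'}=R_{N'}R_NR_{D-N-N'}\subset K .
\]

\smallskip
\emph{Step 2: one of the first four terms of $\tau$ is balanced.} Let $E,E'$ obstruct two of these terms. Then $y(E+E')<\eta$ by Lemma \ref{num}(iii), so $E\cdot E'\geq1$ by (b) and Lemma \ref{obs}(ii). If all four terms were obstructed, the sum $Q$ of four obstructing curves would have $Q^2\geq4$. However $y(Q)<2$ by Lemma \ref{num}(iii).

\smallskip
\emph{Step 3: two short curves $E,E'$ with $y(E+E')\leq\eta$ never have $E\cdot E'=1$.} Suppose that they do, and let $p$ be their common point. Since $\eta+0.177<\sqrt2$, Corollary \ref{van2}(ii) gives $h^1(D-E-E')=0$. By Lemma \ref{koszul}(i), $K$ contains all sections vanishing at $p$.

Let $N,N'$ be balanced terms of $\tau,\tau'$. The class $B=D-N-N'$ is nef with $B^2\geq q/3$, and we claim that it is free. Otherwise $B=mF+E''$ as in Proposition \ref{ls}(iii), with $m>q/6$. Then $D\cdot F\leq5<\sqrt q$, and $F$ is a short pencil. So $B$ is free, and by \eqref{prod} some section in $K$ does not vanish at $p$. Hence $K=R_D$, a contradiction.

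\smallskip
From now on $E_0$ is a $(-2)$-curve for which $\lambda=D\cdot E_0$ is minimal. It is short by Step 1. We say that a term $N$ is \emph{good} if it is balanced and $3N\cdot E_0\leq\lambda$.

\smallskip
\emph{Step 4: one of the first four terms of $\tau$ is good.} At most two terms satisfy $3N\cdot E_0>\lambda$. So if the assertion fails, two of the first four terms are obstructed by curves $E,E'$ different from $E_0$. By the minimality of $\lambda$, the sum of any two of the curves $E_0,E,E'$ has $y<\eta$. By Steps 2 and 3 we have $E\cdot E'\geq2$.

If $E_0\cdot E=0$, then (b) and Lemma \ref{obs}(ii) give a root $Z$ with $D\cdot Z=1$ and $E_0\cdot Z\geq2$. Then $Z$ is irreducible, so $\lambda=1$, and Lemma \ref{short}(ii) applied to $E_0+Z$ produces a short pencil. Therefore $E_0\cdot E\geq2$ by Step 3, and likewise $E_0\cdot E'\geq2$. It follows that $(E_0+E+E')^2\geq6$, while $y(E_0+E+E')<3\eta/2<\sqrt6$. This is impossible.

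\smallskip
\emph{Step 5: restriction to $E_0$.} Define $\xi\in(0,1/3)$ by $y(E_0)=\varphi(\xi)$, and let $N,N'$ be the first good terms of $\tau,\tau'$. We claim that
\begin{equation}\label{xi}
\delta(N)<\frac{1-\xi}6,\qquad\delta(N')<\frac{1-\xi}6 .
\end{equation}
If $N_1$ is good, then $\delta(N)\leq1/9$ and the first inequality is clear. If it is not, then $D-3N_1$ is negative on some $(-2)$-curve. Lemma \ref{hodge} and the minimality of $\lambda$ give $\xi<3\delta_1$, and we conclude from $\delta(N)\leq\delta_4\leq(1-3\delta_1)/6$. The same argument applies to $N'$.

The class $B=D-N-N'$ is nef, and $B^2>(1+2\xi)q/3$ by \eqref{xi}. The inequality
\[
\varphi(\xi)+0.177<\sqrt{2(1+2\xi)/3}
\]
holds at $\xi=0$ and at $\xi=1/3$, hence on the whole interval by convexity. So Corollary \ref{van2}(ii) applies to $B$ and $E_0$.

Suppose that there is a root $Z$ with $B\cdot Z=0$ and $E_0\cdot Z=2$. Its components are $(-2)$-curves, so $y(Z)\geq y(E_0)$. Since $2B$ is the sum of the nef classes $D-2N$ and $D-2N'$, we have $2N\cdot Z=D\cdot Z$. By Lemma \ref{hodge} and \eqref{xi},
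\[
\varphi(\xi)\leq y(Z)<\varphi\bigl(\tfrac{1-\xi}3\bigr).
\]
Thus $\xi<1/4$, and by convexity
\[
y(E_0+Z)<\varphi(\xi)+\varphi\bigl(\tfrac{1-\xi}3\bigr)\leq\max\{\varphi(\tfrac13),\,2\varphi(\tfrac14)\}=1 .
\]
As $(E_0+Z)^2=0$, Lemma \ref{short}(ii) produces a short pencil, which is excluded. Therefore $h^1(B-E_0)=0$.

Put $w=N\cdot E_0$ and $w'=N'\cdot E_0$. We have shown that $R_B$ maps onto $H^0(E_0,\oo(\lambda-w-w'))$. On $\pp^1$, two forms of degree $e$ without common zeros generate all forms of degree at least $2e$. The systems $R_N$ and $R_{N'}$ have no base points, and since $N,N'$ are good we have $\lambda-w'\geq2w$ and $\lambda\geq2w'$. It follows that $R_{N'}R_NR_B$ maps onto $H^0(E_0,\oo(\lambda))$. Hence
\[
R_D=R_{N'}R_NR_B+x_{E_0}R_{D-E_0}\subset K,
\]
a final contradiction.
\end{proof}

\section{The ideal of relations}\label{final}

\subsection{Degrees of the relations}

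\begin{proof}[Proof of Theorem A]
By Corollary \ref{free}(iii) the degree of a minimal relation is free. Let $D$ be a free class which is not a sum of at most eight elements of $E(X)\cup\BFree(X)$. We have to show that $T_D=0$, and by the same corollary we can assume that $D^2>0$. Every decomposition of $D$ into elements of $\BFree(X)$ is long. Let $S$ be the common value of the spaces $S_\tau$. By Proposition \ref{split} it suffices to prove that $S=U_D$.

\smallskip
\emph{Step 1: if $N$ is free and $D-N$ is nef and non-zero, then $V(N)\subset S$.} Assume first that $D-N$ is free. Decomposing $N$ and $D-N$ into elements of $\BFree(X)$ gives a long decomposition of $D$, in which one of the two parts has at least five terms. Lemma \ref{gen} for that part and \eqref{absorb} give $V(N)=V(D-N)\subset S$.

Otherwise $D-N=kF+E$ as in Proposition \ref{ls}(iii), and $V(N)\subset V(E)\cap V(F)$. If $E$ is contracted, we conclude by Proposition \ref{contain}. If it is not, then $D-F=N+(k-1)F+E$ is nef. As $D$ is free, $N$ is not a multiple of $F$, so $D-F$ is free by Corollary \ref{free}(ii). Thus $V(F)\subset S$ by the first case.

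\smallskip
\emph{Step 2: if $E$ is a $(-2)$-curve and $L=D-E$ is nef, then $V(E)\subset S$.} By Proposition \ref{contain} we can assume that $E$ is not short. If $L$ is free, it is a sum of at least eight elements of $\BFree(X)$, and we apply Lemma \ref{gen} to three terms with the smallest values of $\delta$. If $L=kF+E'$ is not free, then $k\geq7$ and $R_L=R_FR_{L-F}$.

In both cases \eqref{absorb} shows that $V(E)$ lies in a sum of spaces $V(N)$, where $N$ is free, $L-N$ is nef and $\delta(N)\leq1/6$. The class $D-N=(L-N)+E$ can only be negative on $E$, and this is excluded by Lemma \ref{short}(i). So $V(N)\subset S$ by Step 1.

\smallskip
\emph{Step 3: $[x_\Delta]\in S$ for each $\Delta\in|D|$ which is not prime.} By Proposition \ref{contain} we can assume that $\Delta$ has no contracted component. Group its components, counted with multiplicity, as
\[
\Delta=\Delta_1+\dots+\Delta_r+\Gamma .
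\]
Here each $\Delta_i$ is an irreducible curve of non-negative square or a sum of two $(-2)$-curves with intersection at least two, and $\Gamma$ is a sum of $(-2)$-curves with pairwise intersections at most one. The classes $\Delta_i$ are free by Proposition \ref{ls}.

If $\Gamma=0$, then $r\geq2$, since $\Delta$ is neither prime nor a sum of two $(-2)$-curves. Hence $[x_\Delta]\in V(\Delta_1)\subset S$ by Step 1. If $\Gamma\neq0$, let $E$ be one of its components. For each component $E'$ of $\Gamma$ we have $D\cdot E'\geq1\geq E\cdot E'$, and $D-E=\sum\Delta_i+(\Gamma-E)$ is non-negative on all other curves. So $D-E$ is nef, and $[x_\Delta]\in V(E)\subset S$ by Step 2.
\end{proof}

\subsection{K3 surfaces with infinite automorphism group}

\begin{lemma}\label{many}\
\begin{enumerate}
\item[(i)] For each $m\geq1$, all nef classes $M$ outside finitely many $\Aut(X)$-orbits admit an $N\in\BFree(X)$ such that $M-mN$ is nef. In particular the nef classes with bounded $h^0$ form finitely many orbits.
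\item[(ii)] If $M$ is free, $N\in\BFree(X)$ and $M-9N$ is nef, then $M-8N$ is free and $R_M=R_NR_NR_{M-2N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A_1,\dots,A_r$ be non-zero generators of the monoid $\Pi\cap\Cl(X)$, with $\Pi$ as in Theorem \ref{sterk}. The classes $2A_i$ are free by Proposition \ref{ls}(iii). For all but finitely many elements $M$ of this monoid some $M-2mA_i$ is nef, and we take for $N$ a term of a decomposition of $2A_i$ into elements of $\BFree(X)$. The last assertion holds because $h^0(M)\geq h^0(mN)>m$.

(ii) The class $M-8N$ is clearly free if $M-9N$ is free or zero. If $M-9N=kF+E$, then $N\neq F$ because $M$ is free, and Corollary \ref{free}(ii) applies. Now use Lemma \ref{gen} for $M$ and for $M-N$, with $N_1=N_2=N_3=N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $c\geq1$ such that Lemma \ref{many}(i) with $m=27$ applies to all nef classes $M$ with $h^0(M)>c$. We prove the first statement for the free classes $D$ with $h^0(D)>3c$, which excludes only finitely many orbits. If $D^2=0$, then $D=kF$ with $k\geq3$. In this case $T_D=0$ and there are no quadratic monomials of degree $D$.

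Assume that $q=D^2>0$. By Lemma \ref{many} the class $D$ has a long decomposition and $R_D\subset\m^3$. Let $S$ be the common value of the spaces $S_\tau$. We show that $[x_\Delta]\in S$ whenever $\Delta\in|D|$ has at least three components, counted with multiplicity. By Proposition \ref{contain} we can assume that no component is a short $(-2)$-curve.

Let $C$ be a component with $\delta(C)\leq1/3$, and let $M$ and $\Gamma$ be the moving and fixed parts of $|D-C|$. Since $(D-C)^2\geq q/3-2$, we have $h^0(M)\geq q/6+1>c$. So $M-27N$ is nef for some $N\in\BFree(X)$, and $[x_\Delta]\in V(N)$ by Lemma \ref{many}(ii). A curve on which
\[
D-9N=(M-9N)+C+\Gamma
\]
is negative would be a component of $\Delta$. It would also be short by Lemma \ref{short}(i), since $\delta(9N)\leq1/3$. Hence $D-9N$ is nef. By Lemma \ref{many}(ii), $N$ is a term of a long decomposition of $D$, so that $[x_\Delta]\in S$.

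Since $\pi$ is injective on $S$ and $R_D\subset\m^3$, we obtain an isomorphism $(\n^3/\n I)_D\cong R_D$. Therefore taking the quadratic part of a relation gives an isomorphism
\[
T_D\cong(\n^2/\n^3)_D ,
\]
which is the first statement.

If $X$ is a Mori dream space, then $R$ is finitely presented. Otherwise the generators have infinitely many degrees, all of them classes of irreducible curves. Finitely many of these degrees span $\Cl(X)$, so there is one of them, $A$, whose intersections with the other degrees $A'$ are not bounded above. If $A\cdot A'\geq2$, then $A+A'$ is nef, and it is free by Proposition \ref{ls}(iii). By the first statement $T_{A+A'}\neq0$ as soon as $A\cdot A'$ is large. Thus the degrees of the minimal relations have unbounded squares, and they form infinitely many orbits.
\end{proof}

\subsection{Some special cases}

\begin{example}[Mori dream K3 surfaces]
If $X$ is a Mori dream space, then $E(X)$ and $\BNef(X)$ are finite, and so is $\BFree(X)$ by Remark \ref{hilbert}. Theorem A thus reduces the computation of the ideal $I$ to linear algebra in an explicit finite list of degrees. Among the $26$ families of Picard number three, only the one with Picard lattice $U\oplus A_1$ has an elliptic fibration with a section. For the other $25$ families the list consists of the free sums of at most eight of the vectors of $E(X)\cup\BNef(X)$ tabulated in \cite{ACL}.
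\end{example}

\begin{example}[The bound is optimal]\label{sharp}
Let $2\leq\rho\leq10$. Every even lattice of signature $(1,\rho-1)$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mo}, so we can choose $X$ with
\[
\Cl(X)\cong U(2)\oplus(-68)^{\oplus(\rho-2)} .
\]
All squares are divisible by four, hence there are no $(-2)$-curves. Up to a common sign, the standard basis of $U(2)$ consists of pencils $F,F'$ with $F\cdot F'=2$. They define a finite double cover $X\to\pp^1\times\pp^1$, branched along a curve $g=0$ of bidegree $(4,4)$. Therefore
\[
\bigoplus_{a,b}R_{aF+bF'}\cong\cc[u_0,u_1,v_0,v_1,w]/(w^2-g),\qquad\deg w=2F+2F' .
\]
For $\rho=2$ this is the whole Cox ring, as in \cite{AHL}.

Let $D=4F+4F'$ and let $A=aF+bF'+v$, with $v$ orthogonal to $F$ and $F'$. If $A$ and $D-A$ are effective, then $0\leq a,b\leq4$ and $0\leq A^2\leq64+v^2$, so $v=0$. It follows that $w^2-g$ is a minimal relation of $R$, of degree $D$. It also follows that $4F+4F'$ is the only way of writing $D$ as a sum of elements of $E(X)\cup\BFree(X)$. This sum has eight terms.
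\end{example}

\end{document}
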